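\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title{The local structure of Finsler metrics with quadratic Riemann curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the Riemann curvature of a Finsler metric is quadratic in the flagpole, up to a term of constant flag curvature. Then, near a generic point, the metric is obtained from a metric of constant flag curvature by replacing the orbits of its symmetries with other manifolds. Where the quadratic part has no nullity, the metric is Berwald.
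\end{abstract}

\maketitle

\section{Introduction}

The flag curvature $K(y,P)$ of a Finsler metric $F$ is computed from the Riemann curvature $\mathbf{R}_y$, an operator that is homogeneous of degree two in the flagpole $y$. There are two natural ways to require that this curvature behave as it does in Riemannian geometry.

One is to ask that $K(y,P)$ depend only on the section $P$. Chen and Zhao \cite{ChenZhao} treated this condition for Randers metrics. Huang and Shen \cite{HuangShen} settled it in general: at each point the norm is Euclidean or the flag curvature is isotropic.

The other is to ask that $\mathbf{R}_y$ be a quadratic polynomial in $y$. Such metrics are called \emph{R-quadratic}. More generally, for a constant $\kappa$, we call $F$ \emph{$\kappa$-quadratic} if
\[
	v\longmapsto \mathbf{R}_y(v)-\kappa\big(F^2(y)\,v-g_y(y,v)\,y\big)
\]
is quadratic in $y$. This operator is then $v\mapsto Q(v,y)y$ for an ordinary curvature-type tensor $Q$ on the manifold. The \emph{nullity} of $Q$ is the space of vectors $w$ with $Q(w,\cdot)=0$. Berwald metrics are $0$-quadratic, and metrics of constant flag curvature $\kappa$ are those with $Q=0$. This leads to the question:

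\emph{What are all the Finsler metrics with quadratic Riemann curvature?}

The study of R-quadratic metrics goes back to B\'acs\'o and Matsumoto \cite{BM} and to Shen \cite{ShenR}, who showed that on a compact manifold they are Landsberg metrics. Li and Shen \cite{LiShen} characterized the Randers metrics in this class. Recently Li and Liu \cite{LiLiu1} proved that every Landsberg metric of dimension at least three is R-quadratic. The local structure of Berwald metrics was found by Szab\'o \cite{Szabo}, but we know of no structure theorem for the whole class.

We prove two theorems. Neither assumes compactness, completeness, reversibility or a special form of the metric. The first treats nondegenerate curvature.

\begin{theorem}\label{thm:berwald}
Let $F$ be $\kappa$-quadratic, and suppose that the nullity of $Q$ is zero at $x$. Then $F$ is Berwald near $x$, and Riemannian near $x$ if $\kappa\neq0$. In particular, an R-quadratic metric with nondegenerate Ricci curvature is Berwald.
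\end{theorem}

A nullity of dimension one already allows other metrics. In polar coordinates, Berwald's metric of zero flag curvature on the unit ball (see \cite{ChernShen}) is
\begin{equation}\label{eq:example}
	F=\frac{(\sigma+r\dot r)^2}{(1-r^2)^2\,\sigma},\qquad \sigma=\sqrt{\dot r^2+r^2(1-r^2)|z|^2},
\end{equation}
where $z$ is tangent to the unit sphere. Replace the sphere with any Riemannian manifold $N$. By Lemma \ref{lem:transfer}, the same formula defines an R-quadratic metric on $(0,1)\times N$ which is not Berwald. Its tensor $Q$ is the curvature tensor of $N$ minus that of constant curvature one. Warped products of this shape were used in \cite{CSZ} to construct Einstein metrics.

The general construction is as follows. Let $\fm$ be a Euclidean space, $H\subset SO(\fm)$ a compact connected subgroup, and $t:\Lambda^2\fm\to\fm$ an $H$-equivariant map. An \emph{$(H,t)$-manifold} is a manifold $N$ with an $H$-structure and a compatible linear connection whose torsion is $t$ in every adapted frame. For $t=0$ these are the Riemannian manifolds with holonomy in $H$. If the curvature is also the same in every adapted frame, then $N$ is locally a reductive homogeneous space, and we call it \emph{homogeneous}.

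Let $W\subset\R^k$ be open, $k\geq0$. Let $\Phi(r,\dot r,z)$, $r\in W$, be a smooth family of Minkowski norms on $\R^k\oplus\fm$, invariant under the action of $H$ on $z$. For each $(H,t)$-manifold $N$ it defines a Finsler metric
\[
	F^N=\Phi(r,\dot r,\vartheta)
\]
on $W\times N$, where $\vartheta$ is any adapted coframe of $N$. If $N_0$ is a homogeneous $(H,t)$-manifold, we call $F^N$ a \emph{transplant} of $F^{N_0}$. For example, every simply connected Berwald manifold is a transplant of a Minkowski space, with $k=0$ and $t=0$. The second theorem answers the question above.

\begin{theorem}\label{thm:main}
A Finsler metric $F$ is $\kappa$-quadratic if and only if, near each point of a dense open set, it is isometric to a transplant of a Finsler metric of constant flag curvature $\kappa$. The number $k$ can be taken to be at most the dimension of the nullity of $Q$ at that point.
\end{theorem}

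The hypothesis is automatic when the curvature splits. For an arbitrary Finsler metric one can still form $Q(u,v)$, which is then a nonlinear function of $y$; see Section \ref{sec:pre}.

\begin{corollary}\label{cor:split}
Let $F$ be any Finsler metric. Suppose that every tangent space is a direct sum $V_1\oplus V_2$ of nonzero subspaces with $Q(V_1,V_2)=0$. This holds, for instance, if $Q$ has a nonzero nullity vector at every point. Then $F$ is $\kappa$-quadratic, and both theorems apply to it.
\end{corollary}

In dimension two, $F$ is Riemannian wherever $Q\neq0$, so the theorems have content from dimension three on.

Section \ref{sec:pre} fixes notation and introduces a class of non-Riemannian tensors. The key step, in Section \ref{sec:lem}, is that the operators $Q(u,v)$ annihilate all of these tensors. The theorems and the corollary are proved in Section \ref{sec:prf}.

\section{Preliminaries}
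\label{sec:pre}

Let $M$ be a manifold of dimension $n\geq2$. Finsler metrics are smooth and strongly convex on all of $TM\setminus\{0\}$. We write $g_y$ for the fundamental tensor, $G^i$ for the spray coefficients, and $D_v$ for the derivative with respect to $y$ in the direction $v$. A cyclic sum over three arguments is denoted by $\mathfrak{S}$. The metric is \emph{Berwald} if the $G^i$ are quadratic in $y$. For the standard facts below see \cite{ChernShen}.

Put $\delta_k=\partial_{x^k}-[G^i]_{y^k}\partial_{y^i}$. Then $\delta_kF=0$, and $[\delta_k,\delta_l]=-R^i{}_{kl}\partial_{y^i}$, where
\begin{equation}\label{eq:Rkl}
	R^i{}_k=R^i{}_{kl}y^l,\qquad R^i{}_{kl}=\tfrac13\big([R^i{}_k]_{y^l}-[R^i{}_l]_{y^k}\big).
\end{equation}
For $u,v\in T_xM$ define three vector fields on $T_xM\setminus\{0\}$:
\[
	\mathbf{R}(u,v)=u^kv^lR^i{}_{kl}\partial_{y^i},\qquad
	\mathbf{P}(u,v)=g_y(y,v)\,u-g_y(y,u)\,v,
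\]
and $Q(u,v)=\mathbf{R}(u,v)-\kappa\mathbf{P}(u,v)$. By \eqref{eq:Rkl}, $F$ is $\kappa$-quadratic exactly when every $Q(u,v)$ is linear in $y$. In that case we regard $Q(u,v)$ as an endomorphism of $T_xM$. For every Finsler metric,
\begin{equation}\label{eq:bianchi}
	dF\big(Q(u,v)\big)=0,\qquad \cyc D_wQ(u,v)=0,\qquad \cyc[\delta_m,Q(\partial_k,\partial_l)]=0.
\end{equation}
For $\mathbf{R}$ these identities follow from $\delta_kF=0$, from \eqref{eq:Rkl}, and from the Jacobi identity. For $\mathbf{P}$ the first two are immediate. The third follows from $[\delta_m,\partial_{y^k}]=[G^i]_{y^my^k}\partial_{y^i}$ and $\delta_my_l=[G^i]_{y^my^l}y_i$, where $y_l=g_{lj}y^j$.

A \emph{Finsler tensor} is a smooth, positively homogeneous function $T(y)$ on $TM\setminus\{0\}$ with values in a tensor space over the base point. The group $GL(T_xM)$ acts on its restriction to $T_xM$, both on the values and on the argument. The infinitesimal action is
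\[
	(A\cdot T)(y)=A\cdot(T(y))-D_{Ay}T(y).
\]
A linear connection $\nabla$ differentiates Finsler tensors, with $y$ and the values both moved by parallel translation. The operations $A\,\cdot$ and $\nabla$ commute with the total derivative $D$.

Let $\nabla$ be torsion-free, with coefficients $\Gamma^i_{jk}$ and curvature $\cR$. The Ricci identity is $\nabla^2_{u,v}T-\nabla^2_{v,u}T=\cR(u,v)\cdot T$. The difference $Z^i=G^i-\frac12\Gamma^i_{jk}y^jy^k$ is a Finsler tensor of degree two. With $E=F^2/2$, the definition of $G^i$ in normal coordinates gives
\begin{equation}\label{eq:spray}
	2g_y(Z,v)=y^kD_v\nabla_kE-\nabla_vE.
\end{equation}
The field $\delta_k$ is the $\nabla$-horizontal lift of $\partial_{x^k}$ minus the vertical field $D_kZ$. Hence
\begin{align}
	\nabla_vF&=dF(D_vZ),\label{eq:nablaF}\\
	\mathbf{R}(u,v)&=\cR(u,v)y+D_v\nabla_uZ-D_u\nabla_vZ-[D_uZ,D_vZ],\label{eq:R}
\end{align}
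where the bracket is that of vector fields on $T_xM\setminus\{0\}$.

If $T$ has degree zero, let $\av{T}$ be its mean value over the unit ball $\{F\leq1\}$ with respect to Lebesgue measure. If $A\cdot F=0$, then $\av{A\cdot T}=A\cdot\av{T}$. In polar coordinates the mean value has the weight $F^{-n}$, so
\begin{equation}\label{eq:average}
	\nabla\av{T}=\av{\nabla T}-n\av{\nabla\log F\otimes T}+n\av{\nabla\log F}\otimes\av{T}.
\end{equation}
We use two familiar averages. The first is the Riemannian metric $a=\av{g}$, in the spirit of \cite{Szabo}. The second is the torsion-free connection with $\Gamma^i_{jk}=\av{[G^i]_{y^jy^k}}$. From now on $\nabla$ is this connection, so that
\begin{equation}\label{eq:normal}
	\av{D^2Z}=0.
\end{equation}

Let $\T_j$ be the class of Finsler tensors that can be built from $y$, the powers of $F$, and $Z,\nabla Z,\dots,\nabla^jZ$ by tensor algebra, differentiation in $y$, and averaging. Put $\T_{-1}=\{0\}$ and $\T=\bigcup_j\T_j$. These operations are equivariant. So if $A$ annihilates $F,Z,\dots,\nabla^jZ$ at a point, it annihilates all of $\T_j$ there.

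\begin{lemma}\label{lem:class}
$\nabla\T_j\subset\T_{j+1}$, and $\av{D^2\nabla^jZ}\in\T_{j-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:nablaF}, $\nabla F\in\T_0$. The first claim follows from the Leibniz rule and \eqref{eq:average}. Formula \eqref{eq:average} also shows that $\nabla\av{T}-\av{\nabla T}\in\T_j$ when $T\in\T_j$. The second claim now follows from \eqref{eq:normal} by induction.
\end{proof}

Finally, we recall some algebra. Let $(V,a)$ be a Euclidean space. Let $Q$ be an algebraic curvature tensor, that is, a two-form with values in $\mathfrak{so}(V)$ such that $\cyc Q(u,v)w=0$. It has the pair symmetry $a(Q(u,v)p,q)=a(Q(p,q)u,v)$.

Let $\fk$ be the Lie algebra generated by the values of $Q$. There is an orthogonal decomposition
\begin{equation}\label{eq:decomp}
	V=V_0\oplus V_1\oplus\dots\oplus V_\ell,
\end{equation}
where $V_0$ is the common kernel of $\fk$ and the other summands are irreducible. By the symmetries of $Q$, the space $V_0$ is the nullity, $Q(V_i,V_j)=0$ for $i\neq j$, and $Q(V_i,V_i)$ acts only on $V_i$. Thus $\fk$ is the Lie algebra of a product $K=K_1\times\dots\times K_\ell$ of compact connected irreducible groups $K_i\subset SO(V_i)$.

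Simons' theorem \cite{Simons} states that if $K_i$ is not transitive on the unit sphere of $V_i$, then $Q|_{V_i}$ is $K_i$-invariant. It is then the curvature tensor of an irreducible symmetric space of rank at least two.

\begin{lemma}\label{lem:special}
Suppose that $K$ is not transitive on the unit sphere of $V$. Then $\fk$ is generated by the operators $Q(u,v)$ for which there is a vector $w\neq0$ with $Q(u,w)=Q(v,w)=0$.
\end{lemma}
\begin{proof}
If \eqref{eq:decomp} has two nonzero summands, take $u,v$ in one summand and $w$ in another. The case $V=V_0$ is trivial. In the remaining case $Q$ is the curvature of a symmetric space of rank at least two, and $Q(u,v)=0$ means $[u,v]=0$.

Given $u$, choose a maximal abelian subspace $\mathfrak{a}$ containing it, and write $V=\mathfrak{a}\oplus\sum_\alpha V_\alpha$ for the root decomposition. Then $Q(u,v)=\sum_\alpha Q(u,v_\alpha)$. Any nonzero $w\in\ker\alpha\subset\mathfrak{a}$ commutes with both $u$ and $v_\alpha$.
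\end{proof}

\section{Some lemmas}
\label{sec:lem}

The regularity of $F$ in every direction enters through the following observation.

\begin{lemma}\label{lem:poly}
Let $f$ be smooth on $\R^n\setminus\{0\}$ and positively homogeneous of integer degree $d\geq0$. If $D_wf=0$ for some $w\neq0$, then $f$ is a polynomial.
\end{lemma}
\begin{proof}
For $y\notin\R w$ we have $f(y)=f(w+y)$. The right side is smooth near $y=0$. Hence $f$ extends smoothly to the origin, and by homogeneity it equals its Taylor polynomial of degree $d$.
\end{proof}

In the next three lemmas $F$ is $\kappa$-quadratic. By \eqref{eq:bianchi}, $Q(u,v)\cdot F=0$ and $\cyc Q(u,v)w=0$. Thus $Q$ is an algebraic curvature tensor for $a$. Put $S=Q-\cR$.

\begin{lemma}\label{lem:S}
The tensors $S$ and $D_v\nabla_uZ-D_u\nabla_vZ$ belong to $\T_0$, and
\begin{equation}\label{eq:second}
	\cyc(\nabla_wQ)(u,v)\,y=\cyc D_w\big(Q(u,v)\cdot Z\big).
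\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:R} can be written as
\[
	D_v\nabla_uZ-D_u\nabla_vZ=S(u,v)y+\kappa\mathbf{P}(u,v)+[D_uZ,D_vZ].
\]
Differentiate in $y$ and average. By Lemma \ref{lem:class} the left side becomes an element of $\T_0$, so $S\in\T_0$. The displayed equation then gives the second assertion.

The last identity in \eqref{eq:bianchi} says that $\cyc(\nabla_wQ)(u,v)y=\cyc[D_wZ,Q(u,v)y]$. For any endomorphism $A$,
\[
	[D_wZ,Ay]=D_w(A\cdot Z)+D_{Aw}Z.
\]
The terms $D_{Aw}Z$ cancel in the cyclic sum, because $\cyc Q(u,v)w=0$.
\end{proof}

\begin{lemma}\label{lem:key}
$Q(u,v)\cdot T=0$ for every $T\in\T$. Moreover,
\begin{equation}\label{eq:closed}
	\cyc(\nabla_wQ)(u,v)=0.
\end{equation}
\end{lemma}
\begin{proof}
We prove by induction on $j$ that $Q(u,v)\cdot\nabla^jZ=0$ on all of $M$.

The set of points where $K$ is transitive on the unit sphere is open. Indeed, at such a point finitely many brackets of the operators $Q(\partial_k,\partial_l)$ span every tangent space of the sphere, and they continue to do so nearby. On this set $F$ is Riemannian and $Z=0$, so the claim holds there.

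Fix any other point. By Lemma \ref{lem:special}, it is enough to consider $A=Q(u,v)$ where $Q(u,w)=Q(v,w)=0$ for some $w\neq0$. The first Bianchi identity gives $Aw=0$. Put $U=A\cdot\nabla^jZ$. It suffices to show that
\begin{equation}\label{eq:goal}
	D_wD^2U=0.
\end{equation}
For then $D^2U$ is independent of $y$, by Lemma \ref{lem:poly}. Its mean value is $A\cdot\av{D^2\nabla^jZ}$, which is zero by Lemma \ref{lem:class} and the induction hypothesis. So $D^2U=0$, and Euler's identity gives $U=0$.

Let $j=0$. The right side of \eqref{eq:second} reduces to $D_wU$, and the left side is linear in $y$. This proves \eqref{eq:goal}. Hence $Q(u,v)\cdot Z=0$ for all $u,v$ at all points, and \eqref{eq:second} becomes \eqref{eq:closed}.

Let $j\geq1$, and write $U(p_1,\dots,p_j)$ for the value of $U$ on its derivative slots. We establish three properties.

First, $U$ is symmetric in these slots. By the Ricci identity, interchanging two adjacent slots changes $\nabla^jZ$ by a tensor $\nabla^i(\cR\cdot\nabla^{j-2-i}Z)$. By the induction hypothesis, $\cR$ may be replaced here by $-S$. This tensor therefore lies in $\T_{j-1}$, and $A$ annihilates it.

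Second, apply $\nabla^{j-1}$ to $D_q\nabla_pZ-D_p\nabla_qZ\in\T_0$. The result lies in $\T_{j-1}$, so
\[
	D_qU(p_1,\dots,p_{j-1},p)=D_pU(p_1,\dots,p_{j-1},q).
\]

Third, put $T=\nabla^{j-1}Z$ and differentiate the identity $Q\cdot T=0$, which holds on all of $M$. This gives
\[
	(\nabla_wQ)(u,v)\cdot T+Q(u,v)\cdot(\nabla_wT)=0
\]
for any three vectors. Take the cyclic sum and use \eqref{eq:closed}. For our choice of $u,v,w$, only $A\cdot(\nabla_wT)=0$ remains. Since $Aw=0$, this says that $U(w,\dots)=0$.

Together the three properties give
\[
	D_wU(p_1,\dots,p_j)=D_{p_j}U(p_1,\dots,p_{j-1},w)=0,
\]
which implies \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $A$ be a smooth local field of endomorphisms that annihilates $\T$. Then for every vector $v$ and every $T\in\T$,
\[
	\nabla_{Av}T=-(\nabla_vA)\cdot T.
\]
\end{lemma}
\begin{proof}
Differentiating $A\cdot T=0$ gives $(\nabla_vA)\cdot T+A\cdot(\nabla_vT)=0$. Since $\nabla T\in\T$, we also have $0=(A\cdot\nabla T)(v)=A\cdot(\nabla_vT)-\nabla_{Av}T$.
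\end{proof}

The next lemma is algebraic. Its proof is a Casimir computation of a kind used in the study of intrinsic torsion; compare \cite{CS}.

\begin{lemma}\label{lem:casimir}
Let $Q$ be an algebraic curvature tensor on $(V,a)$ with $V_0=0$, and let $\tau:V\to\mathfrak{so}(V)$ be linear and $K$-equivariant. If $a(Ay,z)=0$ for all $A\in\fk$, then $a(\tau_vy,z)=0$ for all $v$.
\end{lemma}
\begin{proof}
The trilinear form $a(\tau_vy,z)$ is invariant under each $K_i$, and $K_i$ fixes no nonzero vector of $V_i$. So the form is a sum of forms on the separate spaces $V_i$. The hypothesis on $y,z$ also splits, and we may assume $V=V_1$. If $K$ is transitive on the sphere, then $y\wedge z=0$ and we are done.

Otherwise $Q$ is the curvature of an irreducible symmetric space, and its curvature operator is semidefinite. Write
\[
	a(Q(u,v)p,q)=\pm\sum_s a(A_su,v)\,a(A_sp,q),\qquad A_s\in\fk.
\]
The operator $\mathcal{C}=-\sum_sA_s^2$ acts on every $K$-module and commutes with equivariant maps. On $V$ it is symmetric, nonnegative, nonzero and $K$-invariant, so it equals $c\,\mathrm{Id}$ with $c>0$. On bivectors,
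\[
	\mathcal{C}(y\wedge z)=2c\,y\wedge z-2\sum_sA_sy\wedge A_sz.
\]
By the first Bianchi identity, the inner product of the last sum with $p\wedge q$ is $\pm a(Q(y,z)p,q)$. Our hypothesis and pair symmetry give $Q(y,z)=0$. Thus $\mathcal{C}(y\wedge z)=2c\,y\wedge z$.

Define an equivariant map $\mu:\Lambda^2V\to V$ by $a(\mu(y\wedge z),v)=a(\tau_vy,z)$. Then $c\,\mu(y\wedge z)=2c\,\mu(y\wedge z)$, so $\mu(y\wedge z)=0$.
\end{proof}

It remains to compute the curvature of a transplant. Fix $H$, $t$ and $\Phi$. On $W\times N$ we use the frames formed by the coordinate fields of $W$ and an adapted frame of $N$. Call a Finsler tensor \emph{universal} if its expression in these frames is an $H$-invariant function of $(r,y)$ that does not depend on the $(H,t)$-manifold $N$.

\begin{lemma}\label{lem:transfer}
Let $\cR^N$ be the curvature of the connection of $N$. For the metric $F^N$, the tensors $\mathbf{R}-\cR^N$ and $\mathbf{P}$ and the Berwald curvature $[G^i]_{y^jy^ky^l}$ are universal.
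\end{lemma}
\begin{proof}
Take the product of the flat connection of $W$ and the connection of $N$. A universal tensor is parallel along $N$ for this connection. Subtracting $\frac12t$ gives a torsion-free connection $\nabla'$, which therefore maps universal tensors to universal tensors. Since $t$ is parallel, the curvature of $\nabla'$ is $\cR^N$ plus a quadratic expression in $t$.

The metric $F^N$ is universal, and so is $\mathbf{P}$. Formulas \eqref{eq:spray} and \eqref{eq:R} hold for any torsion-free connection, so we may apply them to $\nabla'$. The first shows that the corresponding tensor $Z'$ is universal, and hence so is the Berwald curvature $D^3Z'$. The second shows that $\mathbf{R}-\cR^N$ is universal.
\end{proof}

\section{Proof of the main theorems}
\label{sec:prf}

We begin with the case of zero nullity.

\begin{proof}[Proof of Theorem \ref{thm:berwald}]
The nullity is zero on a neighborhood of $x$. We work at an arbitrary point of it. There the vectors $Q(u,v)w$ span the tangent space. By Lemmas \ref{lem:key} and \ref{lem:move}, there is a linear map $v\mapsto\Lambda_v$ into the endomorphisms such that $\nabla_vT=\Lambda_v\cdot T$ for all $T\in\T$.

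Let $\nabla^a$ be the Levi-Civita connection of $a$. Adding the difference tensor $\nabla^a-\nabla$ to $\Lambda$, we obtain $\tau$ with
\[
	\nabla^a_vF=\tau_v\cdot F,\qquad 0=\nabla^a_va=\tau_v\cdot a.
\]
Thus $\tau_v$ is skew-symmetric. By Lemma \ref{lem:key}, the group $K$ fixes $F$, $\nabla F$, $a$ and $\nabla a$, so it fixes $\nabla^aF$. After averaging over $K$, we may assume that $\tau$ is equivariant.

Let $z$ be the $a$-gradient of $F$ at $y$. Since $F$ is $K$-invariant, $a(Ay,z)=0$ for all $A\in\fk$. Lemma \ref{lem:casimir} gives
\[
	(\nabla^a_vF)(y)=-a(\tau_vy,z)=0.
\]
So $\nabla^aF=0$ near $x$. By \eqref{eq:spray}, applied to $\nabla^a$, the metric $F$ is Berwald there.

For a Berwald metric $\mathbf{R}(u,v)$ is linear in $y$. If $\kappa\neq0$, then $\mathbf{P}(u,v)$ is linear as well. Hence $g_y(y,v)$ is linear in $y$, and $F$ is Riemannian. Finally, for $\kappa=0$ the Ricci curvature is the Ricci form of $Q$, whose kernel contains the nullity.
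\end{proof}

For the classification we use Cartan's method of moving frames. The Lie algebra constructed below is modelled on Nomizu's algebra of Killing generators \cite{Nomizu}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $F^{N_0}$ has constant flag curvature $\kappa$, and let $\rho_0$ be the curvature of the homogeneous manifold $N_0$. By Lemma \ref{lem:transfer}, a transplant $F^N$ has
\[
	\mathbf{R}=\kappa\mathbf{P}+(\cR^N-\rho_0).
\]
So it is $\kappa$-quadratic. This property passes from a dense set to all of $M$ by continuity, which proves one implication.

Now let $F$ be $\kappa$-quadratic. The proof of the converse has five steps.

\emph{Step 1. Invariants.} On the frame bundle of $M$, let $\theta$ be the canonical form and $\omega$ the connection form of $\nabla$. For $X=(v,A)\in\R^n\oplus\gl(n)$, let $\tilde X$ be the vector field with $\theta(\tilde X)=v$ and $\omega(\tilde X)=A$. A Finsler tensor $T$ becomes an equivariant function on the frame bundle, and
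\[
	\tilde XT=\nabla_vT-A\cdot T.
\]
By an \emph{invariant} we mean a linear combination of components of tensors in $\T$, evaluated at fixed vectors $y\in\R^n\setminus\{0\}$. Each $\tilde X$ maps invariants to invariants.

For a frame $e$, let $\fg_e$ be the space of those $X$ for which $\tilde X$ annihilates all invariants at $e$. Put $\fh_e=\fg_e\cap\gl(n)$. By Lemma \ref{lem:key}, $Q$ takes its values in $\fh_e$.

The dimensions of $\fg_e$ and $\fh_e$ depend only on the base point and are upper semicontinuous. They are therefore locally constant on a dense open subset of $M$. Fix a frame $e_0$ over this set, and write $\fg=\fg_{e_0}$ and $\fh=\fh_{e_0}$. Near $e_0$ there is a submersion $I$ whose components are invariants, and of which all invariants are functions. Every $\tilde X$ projects under $I$ to a vector field. Let $\mathcal{P}$ be the level set of $I$ through $e_0$. The form $(\theta,\omega)$ restricts to a $\fg$-valued coframe $\varpi$ on $\mathcal{P}$, and $S$ is constant on $\mathcal{P}$.

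\emph{Step 2. The Lie algebra.} For $X=(v,A)$ and $X'=(v',A')$ in $\fg$, put
\[
	\{X,X'\}=\big(Av'-A'v,\ [A,A']+S(v,v')\big).
\]
Since $\cR=Q-S$, the structure equations of $\nabla$ give
\begin{equation}\label{eq:structure}
	d\varpi(\tilde X,\tilde X')=-\{X,X'\}+\big(0,Q(v,v')\big).
\end{equation}
The left side lies in $\fg$, and $Q(v,v')\in\fh$. So $\fg$ is closed under this bracket. Expanding the bracket gives
\[
	\cyc\{X,\{X',X''\}\}=\big(-\cyc S(v',v'')v,\ \cyc(A\cdot S)(v',v'')\big).
\]
The first component is zero, since $Q$ and $\cR$ both satisfy the first Bianchi identity. For the second, $A\cdot S=\nabla_vS$ because $X\in\fg$ and $S\in\T$. It then vanishes by \eqref{eq:closed} and the second Bianchi identity for $\cR$. Thus $\fg$ is a Lie algebra.

Let $H$ be the identity component of the subgroup of $GL(n)$ that fixes all tensors of $\T$ in the frame $e_0$. This subgroup is closed and preserves $a$, so $H$ is compact. It has Lie algebra $\fh$ and acts on $\fg$ by automorphisms. Choose an $H$-invariant complement $\fm$ of $\fh$ in $\fg$. The projection $(v,A)\mapsto v$ identifies $\fm$ with a subspace $V'\subset\R^n$. Let $V''$ be its $a$-orthogonal complement.

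We claim that $H$ acts trivially on $V''$. Since $\dim\fh_e$ is locally constant, every $B\in\fh$ extends to a smooth local field of endomorphisms that annihilates $\T$. Lemma \ref{lem:move} then shows that $B\R^n\subset V'$. Since $B$ also preserves $V''$, we get $BV''=0$. In particular $H$ acts effectively on $\fm$. By pair symmetry, $V''$ lies in the nullity of $Q$ at $e_0$.

\emph{Step 3. The manifolds $N$ and $N_0$.} Define
\[
	t(X,X')=-\{X,X'\}_{\fm},\qquad \rho_0(X,X')=-\{X,X'\}_{\fh}\qquad(X,X'\in\fm).
\]
Both maps are $H$-equivariant. Let $N\subset\mathcal{P}$ be a small submanifold through $e_0$, with $\varpi(T_{e_0}N)=\fm$. Write $\varpi|_N=\vartheta+\varphi$, with values in $\fm$ and $\fh$. Then $\vartheta$ is a coframe. It generates an $H$-structure on $N$, with connection form $\varphi$. By \eqref{eq:structure} the torsion is $t$, and the curvature is
\begin{equation}\label{eq:RN}
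	\cR^N=\rho_0+Q(\theta,\theta)|_N.
\end{equation}
Apply the same construction to the Maurer--Cartan form of a Lie group with Lie algebra $\fg$. This gives a homogeneous $(H,t)$-manifold $N_0$ with curvature $\rho_0$.

\emph{Step 4. The normal form.} Let $W$ be a small ball about the origin in $V''$. For $s\in[0,1]$, $r\in W$ and $p\in N$, let $\Theta(s,r,p)$ be the image of $p$ under the time $s$ flow of the vector field corresponding to $(r,0)$. This field projects under $I$. Hence all invariants, including $F$ and $S$, depend only on $(s,r)$ along $\Theta$.

For $B\in\fh$ we have $Br=0$, so the fields corresponding to $(0,B)$ and $(r,0)$ commute. The projection of the first field vanishes at $I(e_0)$. It therefore vanishes along the integral curve of the second. By the constancy of dimension, $\fh_e=\fh$ at every frame $e=\Theta(s,r,p)$. At these frames $F$ and $S$ are $H$-invariant, and the values of $Q$ annihilate $V''$. By pair symmetry,
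\begin{equation}\label{eq:null}
	Q(r,\cdot)=0\quad\text{along }\Theta.
\end{equation}

Write $\Theta^*\theta=r\,ds+\eta$ and $\Theta^*\omega=\zeta$, where $\eta$ and $\zeta$ contain no $ds$. Contract the structure equations with $\partial_s$ and use \eqref{eq:null}. We obtain
\begin{equation}\label{eq:ode}
	\partial_s\eta=dr+\zeta r,\qquad \partial_s\zeta=-S(r,\eta),\qquad (\eta,\zeta)|_{s=0}=\vartheta+\varphi.
\end{equation}
This is a linear system whose coefficients are $H$-invariant and depend only on $(s,r)$. For $B\in\fh$, the constant pair $(0,B)$ solves the homogeneous system. So $\varphi$ does not contribute to $\eta$, and
\[
	\eta|_{s=1}=L_r(dr,\vartheta)
\]
for a smooth family of $H$-equivariant linear maps $L_r:V''\oplus\fm\to\R^n$. The map $L_0$ is an isomorphism, and we shrink $W$ so that every $L_r$ is one.

It follows that $\Theta(1,\cdot,\cdot)$, followed by the projection to $M$, is a local diffeomorphism from $W\times N$ to $M$. Let $F_r$ be the norm $F$ expressed in the frame $\Theta(1,r,p)$; it does not depend on $p$. The pullback of $F$ is $F^N$, where
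\[
	\Phi(r,\dot r,z)=F_r\big(L_r(\dot r,z)\big).
\]
This family of Minkowski norms is $H$-invariant. Also $k=\dim V''$ is at most the dimension of the nullity.

\emph{Step 5. The model has constant flag curvature.} Consider the $\gl(n)$-valued two-form $\mathbf{Q}=Q(\theta,\theta)$ on the frame bundle. Equation \eqref{eq:closed} says that $d\mathbf{Q}+[\omega\wedge\mathbf{Q}]=0$. By \eqref{eq:null}, both $\Theta^*\mathbf{Q}$ and $\Theta^*\omega$ vanish on $\partial_s$. Cartan's formula shows that $\Theta^*\mathbf{Q}$ is independent of $s$. By \eqref{eq:RN}, it equals $\cR^N-\rho_0$.

This form takes values in $\fh$, and $L_r$ commutes with $H$. So the identity $Q=\cR^N-\rho_0$ also holds in the adapted frames of $W\times N$. Hence, for the metric $F^N$,
\[
	\mathbf{R}-\cR^N=\kappa\mathbf{P}-\rho_0.
\]
By Lemma \ref{lem:transfer} both sides are universal, so the same equation holds for $F^{N_0}$. There the curvature of $N_0$ is $\rho_0$, and the equation becomes $\mathbf{R}=\kappa\mathbf{P}$. Thus $F^{N_0}$ has constant flag curvature $\kappa$, and $F$ is locally its transplant.
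\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Let $u,v\in V_1$ and $0\neq w\in V_2$. The second identity in \eqref{eq:bianchi} reduces to $D_wQ(u,v)=0$. By Lemma \ref{lem:poly}, $Q(u,v)$ is linear in $y$. The same holds with $V_1$ and $V_2$ interchanged, and the mixed terms are zero.
\end{proof}

The linearity in this last proof is a special case of a result of Li and Liu \cite[Proposition 4.1]{LiLiu2}, who derive linearity from the same cyclic identity by Fourier analysis.

Theorem \ref{thm:main} is local, and it takes the metrics of constant flag curvature as its building blocks; it does not classify them. It also leaves a global question open. The metrics \eqref{eq:example} with $N$ not locally a unit sphere are incomplete. We do not know whether every forward and backward complete R-quadratic metric is either Berwald or of zero flag curvature.

\end{document}
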